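# Self-duality does not determine the phase diagram of the three-state Potts antiferromagnet on plane quadrangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the antiferromagnetic 3-state Potts model on a periodic plane quadrangulation built from a dual pair $(G,G^*)$. Lv, Deng, Jacobsen and Salas conjectured that the model is critical at zero temperature and disordered at all positive temperatures when $G\simeq G^*$, and that it is ordered at low temperature otherwise. We prove the first assertion and disprove the other two. At zero temperature the phase is decided by a property of the abstract graphs $G$ and $G^*$, which at most one of them can have. Hence self-duality implies criticality. The converse fails, even when both graphs are 3-connected. We also construct quadrangulations with $G\simeq G^*$ that are critical at zero temperature and acquire long-range order on heating. Finally, for square lattices decorated by any cell with balanced weights, we show that the stiffness is smaller than $\pi/4$, and that this bound is sharp.

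## 1 Introduction

The $q$-state Potts model [1] is a standard testing ground for the theory of phase transitions. For a two-dimensional ferromagnet the choice of lattice matters little. For an antiferromagnet it can change the whole phase diagram. When $q=3$, this is already visible among plane quadrangulations:

- On the square lattice, the model is critical at $T=0$ and is believed to be disordered at every $T>0$ [2].
- On the diced lattice, it has long-range order at low temperature, including $T=0$ [3,4].

Every quadrangulation $\Gamma$ admits a height representation at $T=0$, so the difference must have another source. The diagonals of the faces of $\Gamma$ form a dual pair $(G_0,G_1)$, and $\Gamma$ is said to be of *self-dual type* if $G_0\simeq G_1$. Kotecký, Sokal and Swart [4] suggested that this distinction is the relevant one. Lv, Deng, Jacobsen, Salas and Sokal [5,6] made the suggestion precise, and [6] supports it with numerical work on eleven lattices. We combine Conjecture 1.1 of [6] with the positive-temperature statement in the abstract of that paper.

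**Conjecture 1.1** [5,6]. *Let $\Gamma$ be a periodic plane quadrangulation.*

*(a) For $\Gamma$ of self-dual type, the model is critical at $T=0$ and disordered at all $T>0$.*

*(b) For $\Gamma$ of non-self-dual type, the model is ordered at low temperature, including $T=0$. The order is lost at a transition in the class of the 3-state ferromagnet.*

Rigorous work has addressed parts of this picture. Low-temperature order is proved in [4] when $G_0$ is a 3-connected triangulation. On the square lattice, Chandgotia, Peled, Sheffield and Tassy [7] proved that the heights are rough, building on Sheffield's work [8]. Lammers [9] showed that a smooth phase on a periodic plane graph must sit at an integer height. He also noted that the argument of [7] extends to graphs with an automorphism exchanging the two sublattices. Logarithmic fluctuations are known for square ice [10] and for a range of six-vertex models [11]. Gaussian scaling limits have recently been obtained in [12,13].

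Our first result classifies the zero-temperature phases. The terms *ordering* and *critical* are defined in section 2.2. Being ordering is a property of an abstract graph and does not involve its embedding.

**Theorem 1.2.** *For every periodic plane quadrangulation, exactly one of the following holds.*

*(i) Neither $G_0$ nor $G_1$ is ordering, and the model is critical at $T=0$.*

*(ii) Exactly one of them is ordering, and the model has a spontaneous magnetisation on that sublattice at $T=0$.*

*In particular, every quadrangulation of self-dual type is critical at $T=0$.*

The last assertion goes beyond [7,9] because the isomorphism $G_0\simeq G_1$ need not come from a symmetry of $\Gamma$. Our main results are that the rest of the conjecture fails.

**Theorem 1.3.** *There are periodic quadrangulations of non-self-dual type that are critical at $T=0$. In one example the sublattice densities are in the ratio $5:3$. In another, $G_0$ and $G_1$ are both simple and 3-connected.*

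**Theorem 1.4.** *For every $T_0>0$ there is a periodic quadrangulation of self-dual type that has at least three Gibbs measures, with spontaneous magnetisation, at all temperatures near $T_0$.*

The lattices of Theorem 1.4 are critical at $T=0$ by Theorem 1.2, and disordered at high temperature by Dobrushin's criterion. Their phase diagram is thus neither of the two allowed by Conjecture 1.1. They are self-dual as graphs, but not as maps (see [14] for this distinction). If self-duality is required to preserve the embedding, they contradict part (b) instead of part (a).

In [6] the stiffness $K$ of the height field was seen to grow with the maximum degree. This raised the concern that it might reach the roughening value $\pi/2$. Theorem 3.6 below shows that, in an infinite family with unbounded degrees, the supremum of $K$ is exactly $\pi/4$.

Section 2 contains the definitions and the tools. The theorems are proved in section 3, and section 4 discusses what remains open. Appendix A contains an eigenvalue computation.

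## 2 Basic setup

### 2.1 The Potts model

Each vertex carries a colour $\sigma_x\in\mathbb Z_3$. Each monochromatic edge has weight $t=e^{-1/T}\in[0,1)$, and every other edge has weight 1. At $T=0$ we get the uniform measure on proper colourings.

A *disc* $D$ is a cycle $\partial D$ of $\Gamma$ together with everything inside it. For the zero-temperature model on $D$ with free boundary conditions, put

$$C_D(x,y)=\tfrac12\big(3\,\mathbb P[\sigma_x=\sigma_y]-1\big),\qquad \chi_{\rm stagg}(D)=\frac1{|D|}\sum_{x,y\in D}(-1)^{d(x,y)}C_D(x,y),$$

where $d$ is the graph distance in $\Gamma$.

A *Kempe chain* is a connected component of the set of vertices carrying two given colours. Exchanging the two colours on a chain preserves the measure. Apply this to the variable equal to $0,1,-1$ on the colours $0,1,2$. Its two-point function is $\frac23C_D$, so

$$(-1)^{d(x,y)}C_D(x,y)=\tfrac12\sum_{\text{pairs of colours}}\mathbb P[x,y\text{ lie in one chain of that pair}].\tag{2.1}$$

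### 2.2 Plane quadrangulations

Throughout, $\Gamma$ is a connected simple plane graph whose faces are bounded by 4-cycles. It is locally finite in the plane and invariant under a rank-two lattice of translations preserving its bipartition $V_0\cup V_1$. The diagonals of the faces form the dual multigraphs $G_i$ on $V_i$. We write $\Gamma^+$ for the triangulation obtained by adding the edges of $G_0$ to $\Gamma$.

Let $G$ be one of the $G_i$. A finite set $\Lambda$ of its vertices is *filled* if $G-\Lambda$ is connected. Filled sets exhaust $G$. For a sign configuration $s$ equal to $+$ off $\Lambda$, let $F(s)$ be the set of edges joining opposite signs. Let $k(s)$ be the number of finite components of $G-F(s)$, and define

$$\pi_\Lambda(s)\ \propto\ 2^{\,k(s)-|F(s)|}.\tag{2.2}$$

**Definition 2.1.** Let $\theta_G(x)$ be the infimum, over filled sets $\Lambda$, of the $\pi_\Lambda$-probability that a path of $+$ signs joins $x$ to the complement of $\Lambda$. The graph $G$ is **ordering** if $\theta_G(x)>0$ for some $x$.

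An *ideal boundary condition* gives one colour to all of $V_i\setminus\Lambda$, with $\Lambda\subset V_i$ filled.

**Definition 2.2.** The model is **critical at $T=0$** if the following hold.

(C1) Under either ideal boundary condition, the law of each $\sigma_x$ becomes uniform as $\Lambda\uparrow V_i$.

(C2) There is a function $\varepsilon(r)\to0$ such that $|C_D(x,y)|\le\varepsilon(r)$ whenever $x$ is at distance at least $r$ from both $y$ and $\partial D$.

(C3) There is $c>0$ such that, for large $R$, we have $\chi_{\rm stagg}(D)\ge c\log R$ whenever $D$ contains a square of side $R$ and lies in a square of side $2R$.

Thus there is no long-range order, and the correlations are not summable.

Our examples are built by filling the faces of a *skeleton* (the square or hexagonal lattice) with quadrangulated discs. The skeleton vertices are called *hubs*. A quadrangulated disc bounded by a 4-cycle $u,a,v,b$ is a *cell*.

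### 2.3 Height representation

A *height function* is an integer function that is even on $V_0$, odd on $V_1$, and changes by $\pm1$ along each edge. Its reduction modulo 3 is a proper colouring. Conversely, a proper colouring of $\Gamma$ or of a disc lifts to a height function, uniquely up to $6\mathbb Z$ [2,3].

For finite $\Lambda\subset V_i$, let $\mu^i_\Lambda$ be the uniform measure on height functions equal to $i$ on $V_i\setminus\Lambda$. Vertices of $V_{1-i}$ with no neighbour in $\Lambda$ independently take the values $i\pm1$. For filled $\Lambda$, this measure describes an ideal boundary condition.

We shall often use Sheffield's *cluster swap* [8]. If $C$ is a component of $\{h>h'\}$, then $h=h'$ at all outer neighbours of $C$. Exchanging $h$ and $h'$ on $C$ therefore gives two height functions. Afterwards $C$ is a component of $\{h<h'\}$, so the operation can be undone.

The next lemma is known [8,15]. We include its short proof.

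**Lemma 2.3.** *Let $h$ be uniform among the height functions on a finite subgraph with prescribed values on a set $S$ meeting every component.*

*(i) $h$ is positively associated. If the prescribed values are nonnegative, so is $|h|$.*

*(ii) The probabilities $p_k=\mathbb P[h(x)=k]$ satisfy $p_jp_l\le p_{j+2}p_{l-2}$ for $l\ge j+4$.*

*Proof.* (i) Height functions are closed under maxima and minima, so the FKG theorem applies to $h$. The weight of $|h|$ is $2^n$, where $n$ counts the components of $\{|h|>0\}$ that avoid $S$. Regard the components meeting $S$ as joined to a common root. Odd vertices always belong to $\{|h|>0\}$. Adding an even vertex changes $n$ by one minus the number of components adjacent to it, and this change increases with the set. So $n$ is supermodular, and the FKG theorem applies again.

(ii) Given $h(x)=l$ and $h'(x)=j$, swap $h$ and $h'+2$ on the cluster of $x$ in $\{h>h'+2\}$. This cluster avoids $S$. ∎

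Conditioning on $h=i$ at some vertices of $V_i$ is decreasing in $|h-i|$. Hence **the law of $|h-i|$ under $\mu^i_\Lambda$ increases with $\Lambda$**. Put

$$m_i(x)=\lim_{\Lambda\uparrow V_i}\mu_\Lambda^i\big[(h(x)-i)^2\big]\in[0,\infty].$$

The law of $h(x)-i$ is symmetric and, by (ii), log-concave. Let $p_{\max}$ be its largest atom. If $p_{\max}\ge\delta$, the tails decay exponentially, with constants depending only on $\delta$. So $m_i(x)=\infty$ forces $p_{\max}\to0$. For any log-concave law on a parity class, summation by parts also gives

$$\big|\mathbb E\,e^{2\pi \mathrm i h(x)/3}\big|\le \tfrac2{\sqrt3}\,p_{\max}.\tag{2.3}$$

The next lemma uses the mod-4 spin representation familiar from the six-vertex model [16,17].

**Lemma 2.4.** *For filled $\Lambda\subset V_i$, the signs $s=(-1)^{(h-i)/2}$ on $V_i$ have law $\pi_\Lambda$ under $\mu^i_\Lambda$.*

*Proof.* Take $i=0$, and put $s'=(-1)^{(h-1)/2}$ on $V_1$. The pair $(s,s')$ encodes $h$ modulo 4. It comes from a height function, necessarily unique, exactly when no face has opposite signs on both of its diagonals.

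Consider the plane graph whose vertices are the neighbours of $\Lambda$ and whose edges are dual to $F(s)$. Given $s$, the only constraint is that $s'$ be constant on each component of this graph. Its bounded faces correspond to the $k(s)$ finite components of $G_0-F(s)$. By Euler's formula it has $\mathrm{const}-|F(s)|+k(s)$ components, which gives (2.2). ∎

Let $Z$ be the set of vertices joined to $V_i\setminus\Lambda$ by a $G_i$-path on which $h=i$. Neighbours in $G_i$ have equal heights if and only if they have equal signs. Therefore

$$\theta_{G_i}(x)=\lim_{\Lambda\uparrow V_i}\mu^i_\Lambda[x\in Z],\tag{2.4}$$

and the limit is decreasing.

Finally, we need two facts about an ergodic, translation-invariant random set $\eta$ of vertices of a periodic plane graph.

**Non-coexistence** ([8, chapter 9]; see also [18, Theorem 1.5] and [9]). *If the graph is a triangulation and $\eta$ is positively associated, then $\eta$ and its complement cannot both have exactly one infinite cluster almost surely.*

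**Uniqueness** (Burton and Keane [19]). *Suppose that random finite connected sets $B_N$ increase to the whole graph, and that the law of each $\eta\cup B_N$ is absolutely continuous with respect to that of $\eta$. Then $\eta$ has at most one infinite cluster.*

This hypothesis is all that the proof in [19] needs. If the number of infinite clusters were finite and at least two, adding $B_N$ would lower it with positive probability. If it were infinite, adding $B_N$ would create a finite connected set whose removal splits a cluster into three infinite parts. The counting argument of [19] excludes this.

## 3 Rigorous results

### 3.1 Zero temperature

#### 3.1.1 The classification and quadrangulations of self-dual type

Theorem 1.2 follows from four propositions. The first two also hold with the indices 0 and 1 exchanged. The first adapts the idea of gaining variance from surrounding circuits [10].

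**Proposition 3.1.** *If $G_0$ is not ordering, then $m_0(x)\ge1+m_1(x)$ for every vertex $x$.*

*Proof.* Let $A\subset V_1$ be finite, and large enough to contain $x$ or its neighbours. Let $B\subset V_0$ be finite, connected in $G_0$, and contain all neighbours of $A$. Take a filled $\Lambda\supset B$, and work under $\mu^0_\Lambda$.

On the event $Z\cap B=\varnothing$, let $U$ be the component of $G_0-Z$ containing $B$. The set $U$ is finite. Its complement is connected, because $Z$ is. So the edges leaving $U$ are dual to a cycle $\gamma$ of $G_1$ surrounding $U$.

Each of these edges joins a height $0$ to a height $\pm2$. The two ends of its dual edge therefore have the same height $\pm1$. Hence $h$ is constant on $\gamma$, and by symmetry we may suppose that it equals 1.

Condition on $Z$ and on the heights on and outside $\gamma$. Let $A'\supset A$ be the set of odd vertices strictly inside $\gamma$. The conditional law inside $\gamma$ is $\mu^1_{A'}$, conditioned on $|h|\ge2$ at the vertices of $U$ that are $G_0$-adjacent to $Z$. This event is increasing in $|h|$. By Lemma 2.3(i), the conditional mean of $h(x)^2$ is at least

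$$\mu^1_{A'}[h(x)^2]=1+\mu^1_{A'}[(h(x)-1)^2]\ \ge\ 1+\mu^1_{A}[(h(x)-1)^2].$$

By (2.4), $\mu^0_\Lambda[Z\cap B=\varnothing]\to1$ as $\Lambda\uparrow V_0$. Now let $A\uparrow V_1$. ∎

Fix $o\in V_0$. For even $N$, we shall use the height function $c_N(y)=N-d(o,y)$.

**Proposition 3.2.** *Suppose that $G_0$ is ordering. Then $m_0<\infty$, and $\mu^0_\Lambda$ converges to a translation-invariant, mixing, positively associated Gibbs measure $\mu^0$. Moreover, $\mu^0[\sigma_x=0]>1/3$ for some $x\in V_0$.*

*Proof.* **The limit of $|h|$.** For some $x$ we have $\mu^0_\Lambda[h(x)=0]\ge\theta_{G_0}(x)>0$ for all $\Lambda$. The heights thus have exponential tails, uniformly in $\Lambda$, and $m_0<\infty$. By monotonicity, the law of $H=|h|$ converges to a translation-invariant, positively associated limit. By Borel–Cantelli, $H(y)/d(o,y)\to0$ almost surely.

Let $E,E'$ be decreasing local events for $H$, let $\Lambda$ be large, and let $\tau$ be a sufficiently long translation. Positive association and monotonicity give

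$$\mathbb P[E]\,\mathbb P[E']\le\mathbb P[E\cap\tau E']\le\mu^0_{\Lambda\cup\tau\Lambda}[E\cap\tau E']=\mu^0_\Lambda[E]\,\mu^0_\Lambda[E'].$$

So $H$ is mixing. By (2.4) and ergodicity, $\{H=0\}$ almost surely has an infinite cluster in $G_0$.

**The clusters of $\{H>0\}$ are finite.** Changing $H$ on a fixed finite set alters the weight $2^n$ of Lemma 2.3 by a bounded factor. Such changes are therefore nonsingular for the limit law. We use two of them.

- Replacing $H$ by $\max(H,c_N)$ adds a ball to $\{H>0\}$.
- Replacing $H$ by $\min\big(H,\max(-c_N,\mathbf 1_{V_1})\big)$ adds the even vertices of a ball to $\{H=0\}$.

Both changes affect finitely many vertices, so each of the two sets has at most one infinite cluster. The clusters of $\{H=0\}$ in $G_0$, and of $\{H>0\}$ in $\Gamma$, coincide with their clusters in $\Gamma^+$. Non-coexistence shows that $\{H>0\}$ has no infinite cluster.

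**The limit of $h$.** In finite volume, $h$ is obtained from $H$ by giving independent fair signs to the clusters of $\{H>0\}$. These clusters stay finite in the limit. Hence $h$ converges in law, the same description holds for the limit $\mu^0$, and $\mu^0$ is invariant and mixing. The Gibbs property and positive association pass to the limit.

**The magnetisation.** An infinite Kempe chain with colours $0,1$ must contain a vertex of height zero, so its heights are $0$ and $1$. Suppose there were no such chain. Exchanging the colours on all finite chains would then show that the law of $\sigma$ is invariant under $0\leftrightarrow1$. There would be an infinite $G_0$-path of colour 1. The height is constant and nonzero along such a path, which contradicts the finiteness of the clusters of $\{H>0\}$.

So some $x\in V_0$ lies in an infinite chain with positive probability, and on that event $\sigma_x=0$. On finite chains the two colours are equally likely. Thus $\mu^0[\sigma_x=0]>\mu^0[\sigma_x=1]=\mu^0[\sigma_x=2]$. ∎

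The next proof is the two-copy argument of [7,8].

**Proposition 3.3.** *$G_0$ and $G_1$ are not both ordering.*

*Proof.* Otherwise, take independent samples $\varphi\sim\mu^0$ and $\psi\sim\mu^1$. By symmetry their means are $0$ and $1$ at every vertex. The set $\eta=\{\psi>\varphi\}$ is ergodic and positively associated. Its complement is $\{\varphi+2>\psi\}$.

Suppose that $\eta$ has only finite clusters. Swapping the cluster of $x$ gives $\mathbb E(\psi(x)-\varphi(x))^+\le\mathbb E(\psi(x)-\varphi(x))^-$. This is false, since the mean difference is 1. So $\eta$ has an infinite cluster. The same argument for the pair $(\varphi+2,\psi)$ shows that its complement has one too.

Replacing $\psi$ by $\max(\psi,c_N)$ is a finite change, and it adds the set $\{c_N>\varphi\}$ to $\eta$. This set is finite. It is connected because $c_N-\varphi$ does not decrease along geodesics towards $o$. So $\eta$ has a unique infinite cluster in $\Gamma^+$. The same holds for its complement, by raising $\varphi+2$ instead. This contradicts non-coexistence. ∎

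The lower bound in the last proposition follows Aizenman's argument for vortex-free rotators [20].

**Proposition 3.4.** *Condition (C3) always holds. If $m_0\equiv m_1\equiv\infty$, then (C1) and (C2) hold as well.*

*Proof.* Condition (C1) follows from (2.3). For (C2), let $y\in V_i$ and lift the colouring of $D$ with $h(y)=i$, after a permutation of the colours. Let $\Lambda$ consist of the vertices of $V_i$ within distance $r-2$ of $x$. Conditioning on $h=i$ at all other vertices of $V_i\cap D$ is decreasing in $|h-i|$. By Lemma 2.3 and (2.3),

$$|C_D(x,y)|\le\tfrac2{\sqrt3}\,\mathbb P\big[|h(x)-i|\le1\big]\le\tfrac2{\sqrt3}\,\mu^i_\Lambda\big[|h(x)-i|\le1\big].$$

The right-hand side tends to zero as $r\to\infty$, uniformly in $x$ by periodicity.

For (C3), take any height function on $D$. Split each face along a diagonal whose ends have equal heights. Each triangle then has heights $\{k,k+1\}$ for some $k$, which we call its label.

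Let $Q$ be a square of large side $r$ in the interior of $D$. Group the triangles meeting $Q$ into classes, by linking triangles that have the same label and share a vertex. The classes are closed sets covering $Q$, and no point lies in three of them. By Lebesgue's covering theorem, one class meets two opposite sides of $Q$.

The vertices of this class lie in a single Kempe chain. They include at least $c'r^2$ pairs at Euclidean distance between $r/4$ and $2r$, for some constant $c'>0$. There are of order $(R/r)^2$ well-separated squares $Q$. By (2.1), the pairs in this range of distances contribute at least a positive constant to $\chi_{\rm stagg}(D)$. Summing over $r=10^j$ proves (C3). ∎

*Proof of Theorem 1.2.* By Proposition 3.3, at most one $G_i$ is ordering. If one is, Proposition 3.2 gives (ii). If neither is, Proposition 3.1 gives $m_0\ge1+m_1$ and $m_1\ge1+m_0$. Both are then infinite, and Proposition 3.4 gives (i). Isomorphic graphs are either both ordering or both not, which proves the last assertion. ∎

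#### 3.1.2 Quadrangulations of non-self-dual type

At $T=0$, the hubs feel a filling only through its *extension counts*. These are the numbers of ways to extend each boundary height function to the interior. A symmetry of the counts is enough for criticality.

**Corollary 3.5.** *Let $\Gamma$ be a periodic filling of a skeleton, and let $\tau$ be a symmetry of the skeleton that exchanges the parities. Suppose that, for every skeleton face, each boundary height function $\xi$ has as many extensions as $\xi\circ\tau^{-1}+1$ has in the image face. Then $\Gamma$ is critical at $T=0$.*

*Proof.* Let $\Lambda$ consist of the vertices of $V_i$ in the interior of a finite union of closed skeleton faces. Under $\mu^i_\Lambda$, the weight of the hub heights is the product of the extension counts of those faces. Hence $m_0(x)=m_1(\tau x)$ and $m_1(x)=m_0(\tau x)$ for every hub $x$.

If $G_0$ were ordering, then $G_1$ would not be, so $m_0<\infty$ and $m_1\ge1+m_0$. Adding this inequality at $x$ and at $\tau x$ gives a contradiction. The case of $G_1$ is symmetric. ∎

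Up to the maps $h\mapsto\pm h+2k$, a cell $H$ with $u,v$ even has three boundary height functions. We denote their extension counts by

$$w\ \text{ for }(0,1,0,1),\qquad w_0\ \text{ for }(0,1,0,-1),\qquad w_1\ \text{ for }(0,1,2,1),$$

where the heights are listed in the order $(u,a,v,b)$. We call the first pattern *flat*, and we call $H$ *balanced* if $w_0=w_1$.

Let $\mathbb Z^2[H]$ be the square lattice with every face filled periodically by $H$, with $u,v\in V_0$. **If $H$ is balanced, then $\mathbb Z^2[H]$ is critical**, by Corollary 3.5 with $\tau$ a unit translation.

*Proof of Theorem 1.3.* **The diamond lattice.** Let $H$ have three interior vertices: $y$ joined to $u$ and $v$; $x_1$ joined to $a$ and $y$; and $x_2$ joined to $y$ and $b$. Summing over $h(y)=1$ and $h(y)=-1$ gives

$$w=4+1=5,\qquad w_0=2+2=4,\qquad w_1=4+0=4.$$

So $\mathbb Z^2[H]$ is critical. Its graph $G_0$ has degrees 2 and 8, while $G_1$ has degrees 4 and 8. It is therefore of non-self-dual type. A fundamental domain contains five even and three odd vertices.

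**The rotor lattice.** Here we use the idea behind Tutte's rotors [21]. Let $R$ be the quadrangulation of the hexagon $u_1a_1u_2a_2u_3a_3$ with the following adjacencies, where indices are taken modulo 3:

$$z_*\sim x_1,x_2,x_3;\qquad y_j\sim x_j,p_j,u_j;\qquad z_j\sim x_j,p_j,u_{j+1},x_{j+1};\qquad a_j\sim u_j,p_j,u_{j+1}.$$

Its fifteen faces have the diagonals $x_jx_{j+1}$, $x_ju_j$, $x_jp_j$, $p_ju_j$ and $p_ju_{j+1}$. These are the only pairs among the $x_j,p_j,u_j$ with two common neighbours, and no pair has three. So every 4-cycle of $R$ bounds a face.

The disc $R$ has threefold rotational symmetry, but no mirror symmetry. A reflection would fix some $a_j$ and $p_j$ and exchange $y_j$ with $z_j$, whose degrees are 3 and 4.

Up to rotations by $2\pi/3$ and the maps $h\mapsto\pm h+2k$, the height functions on the hexagon are

$$(0,1,0,1,0,1),\quad(0,1,0,-1,0,1),\quad(2,1,0,1,0,1),\quad(0,1,2,3,2,1).$$

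Each is invariant under the reflection fixing $u_1$ and $a_2$. Hence $R$ and its mirror image $\bar R$ have the same extension counts.

Take the hexagonal lattice as skeleton and number its rows of hexagons. Let $\tau$ be a half-turn about the midpoint of an edge between two rows. It exchanges the two parities, and it exchanges even and odd rows. Fill the hexagons of each even row alternately with $R$ and $\bar R$, with the $u_j$ in $V_0$. Fill every hexagon of the odd rows with $R$ rotated by $\pi$, so that the $u_j$ lie in $V_1$. By Corollary 3.5, the resulting $\Gamma$ is critical.

The skeleton has girth 6, and two hexagons share at most one edge. So every 4-cycle of $\Gamma$ lies in one closed hexagon and bounds a face. A cut vertex of $G_i$ would give a double edge of $\Gamma$. A 2-vertex cut or a double edge of $G_i$ would give a non-facial 4-cycle. Thus both $G_i$ are simple and 3-connected.

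Suppose that $G_0\simeq G_1$. The embedding of a 3-connected planar graph is unique, also for infinite graphs [22]. The isomorphism therefore extends to an automorphism of $\Gamma$ that exchanges $V_0$ and $V_1$, and that either preserves or reverses orientation globally. Hubs have degree at least 6 and all other vertices have degree at most 4, so this automorphism permutes the hexagons.

Each $u_j$ has two interior neighbours, while each $a_j$ has one. So the hexagons of the even rows are mapped to those of the odd rows. But the former contain both $R$ and $\bar R$, and the latter contain only $R$. This is a contradiction. ∎

**Remark.** Parts (a) and (b) of Conjecture 1.1 are also incompatible at positive temperature, because the type of $\Gamma$ depends on its embedding. Let $H$ have interior vertices $y_1,\dots,y_4$, in this order from $a$ to $b$, all joined to $u$ and $v$. Add one more vertex joined to $y_2$ and $y_3$. Define $H'$ in the same way using $y_3$ and $y_4$.

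Filling all faces of $\mathbb Z^2$ with translates of $H$ gives a lattice of self-dual type. Now replace $H$ by $H'$ in the faces where $u\in V_0$. The abstract graph $\Gamma$ is unchanged, and so is the Potts model for all $q$ and $T$. But $G_1$ now has a vertex of degree 3 adjacent to one of degree 12, and $G_0$ does not.

### 3.2 The stiffness

For a balanced cell, put $\rho=w/w_0$. The hub heights of $\mathbb Z^2[H]$ then form the six-vertex model with weights $(1,1,\rho)$.

For $1\le\rho\le2$, its height differences on the balanced torus have variance of order the logarithm of the distance [11, Theorem 1.1]. The preprint [13] shows that, in the plane state obtained from balanced tori, the heights converge to a Gaussian free field. In the normalisation $\frac K2\int|\nabla h|^2$ of [6], the stiffness of this field is

$$K=\arcsin(\rho/2).\tag{3.1}$$

For example, the diamond lattice has $K=\arcsin(5/8)$. We use these results only to interpret $\rho$, and none of our proofs depends on them.

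**Theorem 3.6.** *Every cell satisfies*

$$\max(w_0,w_1)\le w\le\sqrt{w_0^2+w_1^2}.$$

*Thus every balanced cell has $1\le\rho<\sqrt2$, which in terms of (3.1) reads $\pi/6\le K<\pi/4$. There are balanced cells $H_n$ with $\rho\to\sqrt2$ for which $\mathbb Z^2[H_n]$ is self-dual as a map.*

In Ashkin–Teller language, the upper bound on $w$ is a negative-correlation inequality of the kind proved in [23]. We give a direct planar proof.

*Proof.* Given an extension of $(0,1,0,-1)$, change the sign of $h$ on the cluster of $b$ in $\{h<0\}$. This injection gives $w_0\le w$. Exchanging the parities gives $w_1\le w$.

Next consider the $w^2$ pairs in which $h$ extends $(0,1,0,1)$ and $h'$ extends $(0,-1,0,-1)$. By planarity, a path from $a$ to $b$ in $\{h>h'\}$ cannot coexist with a path from $u$ to $v$ in the complement $\{h'+2>h\}$.

- If the first path is absent, swap $h$ and $h'$ on the cluster of $b$. This gives extensions of $(0,1,0,-1)$ and $(0,-1,0,1)$.
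- If the second is absent, swap $h$ and $h'+2$ on the cluster of $v$. This gives extensions of $(0,1,2,1)$ and $(2,1,0,1)$.

Both maps are injective, so $w^2\le w_0^2+w_1^2$. For a balanced cell, $\rho$ is rational and hence differs from $\sqrt2$.

For sharpness, let $H_0$ be a single face. To build $H_{n+1}$, join the boundary to an inner 4-cycle by four spokes, and fill the five resulting faces with $H_n$. Every $H_n$ has the symmetries of a square. It is therefore balanced, and $\mathbb Z^2[H_n]$ is invariant under unit translations.

Give each of the five faces weight $\rho=\rho_n$ when it is flat, and weight 1 otherwise. For the boundary $(0,1,0,1)$, the inner vertices of height $-1$ or $2$ form an independent set of the inner cycle. The total weight is $\rho^5+4\rho^2+2\rho$.

For $(0,1,0,-1)$, the case in which both inner even vertices have height 0 contributes $\rho^2(2\rho+2)$. The two remaining configurations contribute 1 each. Hence

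$$\rho_{n+1}=\frac{\rho^5+4\rho^2+2\rho}{2\rho^3+2\rho^2+2}=\rho+\frac{\rho^2(2-\rho)(2-\rho^2)}{2\rho^3+2\rho^2+2}.$$

The sequence starts at 1 and stays below $\sqrt2$. It therefore increases to a fixed point, which must be $\sqrt2$. ∎

### 3.3 Positive temperature

We now prove Theorem 1.4. The idea is to build two cells with isomorphic diagonal graphs that order opposite sublattices at a given $t\in(0,1)$.

For a cell $H$, let $W_H(\sigma_u,\sigma_a,\sigma_v,\sigma_b)$ be its Potts weight summed over the interior colours. Each boundary edge is counted with exponent $\frac12$, so these weights multiply when cells are glued.

**Ladders.** Take a path $a=y_0,x_1,y_1,\dots,x_N,y_N=b$, and join every $y_j$ to $u$ and $v$. Given a word $r\in\{u,v\}^N$, add for each $j$ a vertex $z_j$ joined to $x_j$ and $r_j$. This is a cell.

In the diagonal graph containing $u$ and $v$, the vertex $x_j$ is joined to $r_j$ by two edges and to the other terminal by one. In the other diagonal graph, $y_{j-1}$ is joined to $y_j$ by an edge and by a path through $z_j$. Up to isomorphisms fixing the terminals, both graphs depend only on the number of letters $u$ in $r$.

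Let $N$ be even. Let $P$ be the ladder of the word $(uv)^{N/2}$, and $P'$ the ladder of $u^{N/2}v^{N/2}$. They have isomorphic diagonal graphs.

Let $A$ be the $3\times3$ matrix with diagonal entries $t$ and off-diagonal entries 1. Put

$$B=A^2,\qquad D_{\alpha\beta}=\operatorname{diag}_\gamma(A_{\alpha\gamma}A_{\beta\gamma}),\qquad M_\alpha=A\,\operatorname{diag}_\gamma(B_{\alpha\gamma})\,A.$$

The weight of a ladder is the $(\sigma_a,\sigma_b)$ entry of $\prod_j D^{1/2}M_{\sigma_{r_j}}D^{1/2}$, where $D=D_{\sigma_u\sigma_v}$. Up to colour permutations, only three factors occur:

$$\mathsf T_0=D_{00}^{1/2}M_0D_{00}^{1/2},\qquad \mathsf T=D_{01}^{1/2}M_0D_{01}^{1/2},\qquad \mathsf T'=D_{01}^{1/2}M_1D_{01}^{1/2}.$$

They are positive definite and have positive entries. Let $\lambda_1>\lambda_2$ be the two largest eigenvalues of $\mathsf T_0$. Let $\kappa_1=\|\mathsf T\|=\|\mathsf T'\|$, and let $\kappa_0^2$ be the spectral radius of $\mathsf T\mathsf T'$. Appendix A proves the following.

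**Lemma 3.7.** *We have $\max(\kappa_0,\lambda_2)<\kappa_1<\lambda_1$. The unit Perron vector of $\mathsf T_0$ has the form $(f_0,f_1,f_1)$ with $f_0<f_1$.*

Put $\varepsilon_i=(\kappa_i/\lambda_1)^N$ and $\delta=(\lambda_2/\lambda_1)^N$. Fix $\sigma_a,\sigma_b$, and regard the ladder weight divided by $\lambda_1^Nf_1^2$ as a matrix $X$ indexed by $(\sigma_u,\sigma_v)$. By the Perron–Frobenius theorem, for large $N$:

- $X_{\alpha\alpha}=1+O(\delta)$ if $\alpha\notin\{\sigma_a,\sigma_b\}$;
- the other diagonal entries are at most a constant $\vartheta<1$;
- the off-diagonal entries are of exact order $\varepsilon_0$ for $P$, and of exact order $\varepsilon_1$ for $P'$.

**Amplification.** Choose $\zeta$ strictly between $\max\{\kappa_0/\lambda_1,\ \lambda_2/\lambda_1,\ (\kappa_1/\lambda_1)^2\}$ and $\kappa_1/\lambda_1$. Put $L=\lfloor\zeta^{-N}\rfloor$. As $N\to\infty$,

$$L\varepsilon_0\to0,\qquad L\delta\to0,\qquad L\varepsilon_1^2\to0,\qquad L\varepsilon_1\to\infty.\tag{3.2}$$

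Let $S$ consist of $L$ copies of $P$ placed side by side. They all share $a$ and $b$, and the vertex $v$ of each copy is the vertex $u$ of the next. Define $S'$ from $P'$ in the same way. These two cells again have isomorphic diagonal graphs, and their normalised weights are the entries of $X^L$.

For $S$, (3.2) shows that $X^L$ tends to the diagonal projection onto the colours outside $\{\sigma_a,\sigma_b\}$. After normalisation, therefore,

$$W_S\to\mathbf 1\big[\sigma_u=\sigma_v\notin\{\sigma_a,\sigma_b\}\big].\tag{3.3}$$

For $S'$, suppose first that $\sigma_a\ne\sigma_b$. Then $X$ is bounded entrywise by a symmetric matrix with diagonal $(1+O(\delta),\vartheta,\vartheta)$, in some order, and off-diagonal entries $O(\varepsilon_1)$. This matrix has norm $1+O(\delta+\varepsilon_1^2)$. So $X^L$ stays bounded.

Suppose next that $\sigma_a=\sigma_b=0$. Now $X$ commutes with the exchange $1\leftrightarrow2$. Its antisymmetric eigenvalue is $X_{11}-X_{12}\le1+O(\delta)$. Its symmetric $2\times2$ block tends to $\operatorname{diag}((f_0/f_1)^2,1)$. The Perron eigenvalue of this block satisfies

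$$\lambda\ge X_{11}+X_{12}\ge1+c\,\varepsilon_1-O(\delta)$$

for some $c>0$. By (3.2), $\lambda^L\to\infty$, and $\lambda^{-L}X^L$ tends to the orthogonal projection onto $(0,1,1)$. Dividing all the weights by a further factor $\lambda^L/2$, we obtain

$$W_{S'}\to\mathbf 1\big[\sigma_a=\sigma_b\notin\{\sigma_u,\sigma_v\}\big].\tag{3.4}$$

**The lattice.** Fill each face of $\mathbb Z^2$ with $u$ at its lower left corner and $v$ at its upper right corner. Use $S$ when $u$ is even and $S'$ when $u$ is odd. A unit translation exchanges the parities and the positions of $S$ and $S'$. Since the two cells have isomorphic diagonal graphs, $G_0\simeq G_1$.

Call a skeleton face *good* if its two even hubs have the same colour and neither odd hub has that colour. Otherwise call it *bad*. Given $\epsilon>0$, (3.3) and (3.4) allow us to fix $N$ so that good faces have normalised weight in $(\frac12,2)$, and bad faces have weight below $\epsilon$. For this fixed lattice, the bounds persist for all nearby $t$.

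**The Peierls argument.** Outside a large box, give the even hubs colour 0 and the odd hubs colour 1. View each skeleton face as an edge between its two odd hubs. Let $\gamma$ be a connected component of bad faces, with $n$ edges.

Consider the colour differences in $\mathbb Z_3$ across the even diagonals of the faces in $\gamma$, extended by zero to all other faces. They sum to zero around every odd hub. They are therefore the increments of a function $g_\gamma$ on the even hubs, which we take to vanish outside the box. Define a new hub colouring $\sigma'$ as follows.

- On even hubs, put $\sigma'=\sigma-g_\gamma$.
- At an odd hub off $\gamma$, the function $g_\gamma$ is constant on the four neighbouring hubs. Subtract that constant.
- At an odd hub on $\gamma$, the four neighbouring hubs now have a common colour $\alpha$. Assign the colour $\alpha+1$.

This respects the boundary condition. Faces with no odd hub on $\gamma$ keep their weight. The other faces, at most $8n$ in number, are all good in $\sigma'$. The weight of $\sigma$ is thus at most $(2\epsilon)^n4^{8n}$ times that of $\sigma'$.

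We can recover $\sigma$ from $\sigma'$, the $n$ differences, and the colours of the at most $2n$ odd hubs on $\gamma$. Hence $\gamma$ occurs with probability at most $(C\epsilon)^n$, where $C$ is an absolute constant.

On even hubs, $\sigma=\sum_\gamma g_\gamma$. So if $\sigma_x\neq0$, some $\gamma$ surrounds $x$. The number of such components with $n$ edges is at most exponential in $n$. For small $\epsilon$ we conclude that $\mathbb P[\sigma_x=0]\ge0.9$ at every even hub, uniformly in the box. A subsequential limit and its colour permutations give three distinct Gibbs measures. This proves Theorem 1.4. ∎

## 4 Discussion

At zero temperature, self-duality is sufficient for criticality but not necessary. A symmetry of the extension counts is enough, and neither the isomorphism type nor the sublattice densities need reveal it. At positive temperature, even the two diagonal graphs together do not determine which sublattice a cell favours. Table 1 collects the examples.

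| Quadrangulation | Type | $T=0$ | Further property |
|---|---|---|---|
| diamond lattice | non-self-dual | critical | densities $5:3$, $\rho=5/4$ |
| rotor lattice | non-self-dual | critical | $G_0$ and $G_1$ are 3-connected |
| $\mathbb Z^2[H_n]$ | self-dual as a map | critical | $\rho\uparrow\sqrt2$ |
| ladder lattice | self-dual as a graph | critical | ordered near a prescribed $T_0>0$ |

**Table 1.** The quadrangulations constructed in this paper.

None of this conflicts with the numerical results of [6], which concern other lattices. Several questions are not settled here.

- We have proved criticality in the sense of Definition 2.2. Identifying the limit as a Gaussian field with central charge 1 is possible, through [13], only for decorated square lattices with six-vertex weights. We also do not know whether $K<\pi/4$ outside the family of Theorem 3.6.

- We have proved nothing about the order or the universality class of the finite-temperature transitions.

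- Disorder at all $T>0$ remains open for lattices that are self-dual as maps, including the square lattice. A heuristic argument suggests that it fails for some of them. A thermal defect is a dislocation of Burgers vector 6, whose Coulomb-gas dimension is $9K/\pi$. By the usual criterion [24], it is irrelevant when $K>2\pi/9$. The lattices $\mathbb Z^2[H_n]$ enter this range for large $n$, so they may have a massless phase at small positive temperatures.

## Appendix A. Computation of the eigenvalue bounds

We prove Lemma 3.7. Note that $B_{\alpha\alpha}=2+t^2$, that $B_{\alpha\beta}=1+2t$ for $\alpha\neq\beta$, and that $\det A=(2+t)(1-t)^2$. We write $\mathrm{spr}$ for the spectral radius.

**The Perron vector.** Its last two entries are equal by symmetry. We have $tA_{0\gamma}\le A_{1\gamma}$ for all $\gamma$, with strict inequality for some $\gamma$. Since $D_{00}^{1/2}=\operatorname{diag}(t,1,1)$, row 0 of $\mathsf T_0$ is strictly smaller than row 1. Hence $f_0<f_1$.

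**The bound $\kappa_0<\kappa_1$.** Clearly $\kappa_0^2\le\|\mathsf T\|\,\|\mathsf T'\|=\kappa_1^2$. Equality would force $\mathsf T$ and $\mathsf T'$ to have a common positive Perron vector $g$. But

$$\mathsf T-\mathsf T'=(1-t)^2D_{01}^{1/2}A\operatorname{diag}(1,-1,0)\,A\,D_{01}^{1/2}.$$

So $(\mathsf T-\mathsf T')g=0$ would make the first entry of $AD_{01}^{1/2}g$ vanish, which is impossible.

**The bound $\kappa_1<\lambda_1$.** We have $D_{01}=(D_{00}D_{11})^{1/2}$. The Cauchy–Schwarz inequality, applied to the traces of powers, gives

$$\kappa_1^2\le\lambda_1\,\mathrm{spr}(D_{11}M_0).$$

It remains to show that $\mathrm{spr}(D_{11}M_0)<\lambda_1$. For positive diagonal $D$,

$$\mathrm{spr}(DM_0)=\max_g\frac{g^{\top}M_0g}{g^{\top}D^{-1}g}.$$

Moreover,

$$M_0=(1+2t)B+(1-t)^2ee^{\top},\qquad e=(t,1,1)^{\top}.$$

Let $g$ be the Perron vector of $D_{11}M_0$. Since $A_{0\gamma}\ge tA_{1\gamma}$ for all $\gamma$, we have $g_0\ge g_1/t>g_1$. Exchange $g_0$ and $g_1$, and replace $D_{11}$ by $D_{00}$. The denominator and $g^{\top}Bg$ are unchanged, while $e^{\top}g$ strictly increases. This proves the claim.

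**The bound $\lambda_2<\kappa_1$.** First,

$$\kappa_1\ge\mathsf T_{22}=(2+t^2)+(1+2t)(1+t^2)>3.$$

The vector $(0,1,-1)$ is an eigenvector of $\mathsf T_0$ with eigenvalue $(1-t)^2(1+2t)\le1$. From the determinant, the product of the other two eigenvalues is

$$t^2(1-t)^2(2+t)^2(2+t^2)(1+2t)\le\frac{81}{16}.$$

One of them is $\lambda_1>3$, so the other is smaller than 2. Hence $\lambda_2<2<\kappa_1$. ∎
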